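\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\expE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Wah}{\mathrm{W}}
\newcommand{\Wat}{\mathrm{W}_a}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ra}{\rightarrow}

\begin{document}

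\title{A Moment Proof of the Scaling Limit of the\\ Fleming-Viot Multi-Colour Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tough proved that the colours carried by an $N$-particle Fleming-Viot system, driven by a normally reflected diffusion with soft killing, converge on the timescale $N$ to the measure-valued Fleming-Viot process of population genetics. We give a short proof with the same hypotheses and the same conclusion, including convergence in the weak atomic metric. Once multiplied by an exponential weight, the moments of the particle system solve an exact linear equation, whose limit is explicit. A fourth-moment estimate then removes the weight.
\end{abstract}

\section{Introduction and main result}

In this paper we give a new proof of the main theorem of Tough \cite{Tough}, restated below as Theorem \ref{theo:main}. It concerns the Fleming-Viot particle system of Burdzy, Ho{\l}yst and March \cite{BHM}, and says that inherited labels evolve, over times of order $N$, as the measure-valued diffusion of Fleming and Viot \cite{FV}. Following \cite{Tough}, we call this limit the \textit{Wright-Fisher process}.

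Throughout, $D\subseteq\Rm^d$ is a bounded, connected, open set with $C^\infty$ boundary and inward unit normal $\vec n$. The process $X^0$ is the reflected diffusion
\[
dX^0_t=b(X^0_t)\,dt+\sigma(X^0_t)\,dW_t+\vec n(X^0_t)\,d\ell_t
\]
in $\bar D$, where $\ell$ is the boundary local time, $b$ and $\sigma$ are $C^\infty$ on $\Rm^d$, and $\sigma\sigma^T$ is uniformly positive definite. The killing rate $\kappa\in C^\infty(\Rm^d;\Rm_{\geq0})$ does not vanish identically on $\bar D$. The semigroups without and with killing are
\[
P^0_tu(x):=\expE_x[u(X^0_t)],\qquad P_tu(x):=\expE_x\Big[e^{-\int_0^t\kappa(X^0_s)ds}\,u(X^0_t)\Big].
\]
We write $\calB_b$ for bounded Borel functions, $\calP$ for Borel probability measures, and $\mu(f)$ for $\int f\,d\mu$.

\subsection{The Fleming-Viot multi-colour process}

Colours are points of a complete separable metric space $(\K,d_\K)$, and we put $E:=\bar D\times\K$. The following process is due to Grigorescu and Kang \cite{GK} for finite $\K$, and to \cite{Tough} in general.

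\begin{defin}[Fleming-Viot multi-colour process]
For $N\geq2$, this is the $E^N$-valued Markov process $Z^N_t=((X^i_t,\eta^i_t))_{1\leq i\leq N}$ with the following dynamics. Between jumps, the positions $X^i$ move as independent copies of $X^0$ and the colours $\eta^i$ stay fixed. At rate $\kappa(X^i_t)$ particle $i$ is killed, and at once takes the position and colour of one of the other $N-1$ particles, selected uniformly.
\end{defin}

We are interested in the empirical measure of the colours, $\chi^N_t:=\frac1N\sum_{i=1}^N\delta_{\eta^i_t}$.

\subsection{The Wright-Fisher process}

On any product space, let $\theta_{pq}$ be the map which overwrites coordinate $p$ with coordinate $q$. Given $\Theta>0$, define a bounded operator on each $\calB_b(\K^k)$, $k\geq1$, by
\[
Af:=\frac{\Theta}{2}\sum_{p\neq q}(f\circ\theta_{pq}-f),
\]
the sum being over ordered pairs.

\begin{defin}[Wright-Fisher process]
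A Wright-Fisher process of rate $\Theta$ is a continuous $\calP(\K)$-valued process $(\nu_t)_{t\geq0}$ such that $\nu_t^{\otimes k}(f)-\int_0^t\nu_s^{\otimes k}(Af)\,ds$ is a martingale for all $k\geq1$ and $f\in\calB_b(\K^k)$.
\end{defin}

For each initial state this process exists and is unique in law \cite[Theorem 7.1]{EK93}. As $A$ is bounded, iterating the martingale identity gives the usual moment formula
\begin{equation}\label{eq:WF moments}
\expE\big[\nu_{s+t}^{\otimes k}(f)\,\big|\,(\nu_r)_{r\leq s}\big]=\nu_s^{\otimes k}(e^{tA}f).
\end{equation}

\subsection{Main result}

Let $\pi$, $-\lambda<0$ and $\phi\in C(\bar D;\Rm_{>0})$ be the quasi-stationary distribution, principal eigenvalue and principal eigenfunction of the killed diffusion. We need only the following standard facts about them, which are derived in Appendix \ref{appendix:QSD}: for some $C,\gamma>0$ and all $t\geq0$,
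\begin{equation}\label{eq:QSD}
\pi(\phi)=1,\qquad \pi(\kappa)=\lambda,\qquad \sup_{x\in\bar D}\big\|e^{\lambda t}P_t(x,\cdot)-\phi(x)\pi\big\|_{\TV}\leq Ce^{-\gamma t}.
\end{equation}
As in \cite{Tough}, the rate of the limit and the tilted empirical measure of the colours are
\[
\Theta:=2\lambda\,\pi(\phi^2),\qquad \calY^N_t:=\frac{\sum_{i=1}^N\phi(X^i_t)\delta_{\eta^i_t}}{\sum_{i=1}^N\phi(X^i_t)}.
\]

Let $\Wah$ be the Wasserstein-$1$ distance on $\calP(\K)$ for $d_\K\wedge1$; it metrises weak convergence. The weak atomic metric of Ethier and Kurtz \cite{EK94} is
\[
\Wat(\mu,\nu):=\Wah(\mu,\nu)+\sup_{0<\epsilon\leq1}|I_\mu(\epsilon)-I_\nu(\epsilon)|,\qquad I_\mu(\epsilon):=\iint\Big(1-\frac{d_\K(\eta,\eta')}{\epsilon}\Big)^+\mu(d\eta)\mu(d\eta'),
\]
and $\calP_{\Wat}(\K)$ denotes $\calP(\K)$ with this metric.

\begin{theo}[Tough \cite{Tough}]\label{theo:main}
Let $\nu^0\in\calP(\K)$ be deterministic, and let $(\nu_t)_{t\geq0}$ be the Wright-Fisher process of rate $\Theta$ started from $\nu^0$. Suppose that the (possibly random) initial configurations $Z^N_0$ satisfy $\Wat(\calY^N_0,\nu^0)\ra0$ in probability. Let $n\geq1$, and let $0\leq t^N_1\leq\ldots\leq t^N_n$ satisfy $t^N_i\ra t_i\in[0,\infty)$ for each $i$, and $Nt^N_1\ra\infty$. Then, as $N\ra\infty$,
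\[
(\chi^N_{Nt^N_1},\ldots,\chi^N_{Nt^N_n})\ra(\nu_{t_1},\ldots,\nu_{t_n})\quad\text{in distribution in }(\calP_{\Wat}(\K))^n.
\]
\end{theo}

\begin{rmk}
Besides its main theorem, \cite{Tough} contains an extension to Brownian motion with hard killing and, as an intermediate step, the convergence of $(\calY^N_{Nt})_{t\geq0}$ in path space. We neither use nor reprove these.
\end{rmk}

\subsection{Background and related results}

The only earlier proof of Theorem \ref{theo:main} that we know of is the one in \cite{Tough}, which adapts a method of Katzenberger \cite{Katz}. It expands the ratio $\calY^N_t$ by It\^o's formula with jumps, and averages the resulting drift and covariations using the hydrodynamic limit of Villemonais \cite{Vill}. It then proves tightness in path space, identifies the limit on finite partitions of $\K$, refines the partitions, and controls the atoms with a separate supermartingale. None of these steps is needed here. We do take from \cite{Tough} the insight that $\calY^N$ is the slow variable.

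Several of our ingredients have a history. Our weighted empirical measure is, up to a factor $N/(N-1)$ in the exponent, the unnormalised particle measure of Feynman-Kac theory; see Del Moral and Miclo \cite{DM}. Del Moral, Patras and Rubenthaler \cite{DPR} expressed its tensor moments through coalescence operators in discrete time, and Lemma \ref{lem:duality} is a formula of that kind. Brunet and Derrida \cite[Appendix B]{BD} have a related exact identity for Fleming-Viot systems on graphs. Lemma \ref{lem:averaging} is an elementary case of the averaging principle for semigroups of Kurtz \cite{Kurtz}, familiar in coalescent theory from M\"ohle \cite{Mohle}. The criterion \eqref{eq:criterion} for weak atomic convergence is from \cite{EK94}. We prove each of these in the form that we use. We have not seen elsewhere the removal of the weight in Subsection \ref{subsection:unweighted}.

For other models, Andr\'e, Foutel-Rodier and Schertzer \cite{AFS} obtain Kingman's coalescent from the moments of density-dependent branching processes, estimating a Feynman-Kac weight by stochastic calculus. Brown, Jenkins, Johansen and Koskela \cite{BJJK} study Kingman limits for sequential Monte Carlo, and Chen and Cox \cite{CC} prove weak atomic convergence for voter models.

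\subsection{Heuristics for the proof of Theorem \ref{theo:main}}

The law of $k$ particles does not obey a closed equation, since they may be copied by any other particle that dies. However, to leading order all particles are copied at the same rate, the empirical mean of $\kappa$. We cancel this with a scalar weight $w_t$. The $k$-particle moments weighted by $w_t^k$ then obey a closed equation, describing $k$ independent killed diffusions with an interaction of size $1/N$. Over times of order $N$ the interaction is averaged against $\pi$. A death contributes $\pi(\kappa)=\lambda$, and the two particles then sharing a position contribute $\pi(\phi^2)$. Either member of a pair may be the one to die, which gives the rate $\Theta$.

The difficulty is that the weight remains random in the limit. One expects it to be lognormal, as in the work of B\'erard, Del Moral and Doucet \cite{BDD}, so its moments should not even determine its law. We avoid this by working over a short rescaled time $t$. If $V$ is the normalised weight, then $1-(1-V^k)^4$ is a combination of powers of $V$ that we can handle, and it differs from $1$ by $O(t^2)$ in mean. Errors of this order vanish when a time interval is cut into many short pieces.

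\subsection{Structure of the paper}

Section \ref{section:notation} fixes notation. We compute the weighted moments in Section \ref{section:moments} and deduce Theorem \ref{theo:main} in Section \ref{section:proof}. The appendix derives \eqref{eq:QSD}, which is the only property of the diffusion, beyond the Markov property, that the proof uses.

\section{Notation for the proof of Theorem \ref{theo:main}}\label{section:notation}

We write $\|\cdot\|$ for supremum norms and the corresponding operator norms, and $(\calF_t)$ for the filtration of $Z^N$. Under $\expE_z$ the system starts from $z=((x_i,\eta_i))_{i\leq N}\in E^N$. \textbf{Every $o(1)$ is as $N\ra\infty$, uniformly in $z$.} A sequence $t_N\geq0$ is \textit{admissible with limit $t$} if $t_N\ra t\in[0,\infty)$ and $Nt_N\ra\infty$.

Functions of positions alone, or of colours alone, are regarded as functions on $E$ or $E^k$. We put $\kappa_k(z):=\sum_{i=1}^k\kappa(x_i)$ for $z\in E^k$. To treat $\chi^N$ and $\calY^N$ together, we define for $h\in\{1,\phi\}$
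\[
m_t:=\frac1N\sum_{i=1}^N\delta_{(X^i_t,\eta^i_t)},\qquad \mu^h_t:=\frac{\sum_{i=1}^Nh(X^i_t)\delta_{\eta^i_t}}{\sum_{i=1}^Nh(X^i_t)}.
\]
Thus $\mu^1=\chi^N$ and $\mu^\phi=\calY^N$, and $\pi(h)=1$ in both cases.

\subsection{Polynomials}

A \textit{polynomial of degree $k$} is a function $F(\mu)=\mu^{\otimes k}(f)$ on $\calP(\K)$, with $f\in\calB_b(\K^k)$. By adding dummy variables, it is also a polynomial of every larger degree. Products of polynomials are polynomials. We set $S_tF(\mu):=\expE[F(\nu_t)\,|\,\nu_0=\mu]$. Then $\|S_tF\|\leq\|F\|$, and by \eqref{eq:WF moments} $S_tF(\mu)=\mu^{\otimes k}(e^{tA}f)$ is again a polynomial of degree $k$.

\subsection{Perturbations of semigroups}

All our operators are given by bounded signed kernels. The \textit{perturbation} of a semigroup $(R_t)$ by such an operator $H$ is the semigroup given by the Dyson-Phillips series
\begin{equation}\label{eq:Dyson}
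R_t+\sum_{j\geq1}\int_{0<s_1<\ldots<s_j<t}R_{s_1}HR_{s_2-s_1}H\cdots HR_{t-s_j}\,ds.
\end{equation}
We use three textbook facts (see \cite[Sections 1.7 and 4.10]{EK86} for bounded perturbations). Perturbing by $H$ and then by $H'$ is the same as perturbing by $H+H'$. Adding jumps at a bounded rate to a Markov process perturbs its semigroup by the generator of those jumps. Weighting its paths by the exponential of the time integral of a bounded function perturbs its semigroup by multiplication with that function (the Feynman-Kac formula).

\section{Characterisation of the weighted moments}\label{section:moments}

We define the weight $w_t$ and constants $c_k$, $k\geq0$, by
\[
w_t:=\exp\Big(\lambda t-\frac{1}{N-1}\int_0^t\kappa_N(Z^N_s)\,ds\Big),\qquad c_k:=\frac\Theta2k(k-1)-k^2\pi(\kappa\phi).
\]
This section proves the following.

\begin{theo}\label{theo:weighted}
Let $(t_N)$ be admissible with limit $t$, let $h\in\{1,\phi\}$, and put $V:=w_{Nt_N}m_{Nt_N}(h)/m_0(\phi)$. For every polynomial $F$ of degree $k$,
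\[
\expE_z\big[V^kF(\mu^h_{Nt_N})\big]=e^{c_kt}\,S_tF(\calY^N_0)+o(1).
\]
\end{theo}

\subsection{Proof of Theorem \ref{theo:weighted}}

Fix $k$ and let $N>k$. For $g\in\calB_b(E^k)$ and $z\in E^N$, let $Ug(z)$ be the average of $g(z_I)$ over all $k$-tuples $I=(i_1,\ldots,i_k)$ of \textit{distinct} indices, where $z_I:=(z_{i_1},\ldots,z_{i_k})$. Since $k$ independent uniform indices have a repetition with probability at most $\binom k2/N$,
\begin{equation}\label{eq:sampling}
|m_t^{\otimes k}(g)-Ug(Z^N_t)|\leq k^2\|g\|/N.
\end{equation}
On $\calB_b(E^k)$, with $P_t$ acting on the positions only, we define
\[
R_t:=(e^{\lambda t}P_t)^{\otimes k},\qquad \Pi g(x,\eta):=\phi^{\otimes k}(x)\int g(y,\eta)\,\pi^{\otimes k}(dy),\qquad Bg:=\sum_{p\neq q}\kappa(x_p)\,(g\circ\theta_{pq})-k\kappa_kg.
\]
Let $(T^N_t)$ be the perturbation of $(R_t)$ by $B/(N-1)$. We shall prove two lemmas.

\begin{lem}[Duality]\label{lem:duality}
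For all $t\geq0$, $z\in E^N$ and $g\in\calB_b(E^k)$, we have $\expE_z[w_t^k\,Ug(Z^N_t)]=UT^N_tg(z)$.
\end{lem}

\begin{lem}[Averaging]\label{lem:averaging}
Let $(t_N)$ be admissible with limit $t$. For $h\in\{1,\phi\}$ and $f\in\calB_b(\K^k)$,
\[
T^N_{Nt_N}(h^{\otimes k}f)\ra e^{c_kt}\,\phi^{\otimes k}\,e^{tA}f\quad\text{uniformly on }E^k.
\]
\end{lem}

Applied to the constant function $1$, the lemmas show that $\expE_z[w_{Nt_N}^k]$ is bounded uniformly in $N$ and $z$. Now write $F(\mu)=\mu^{\otimes k}(f)$ and $g:=h^{\otimes k}f$. Using \eqref{eq:sampling} and Lemma \ref{lem:duality}, then Lemma \ref{lem:averaging} and \eqref{eq:sampling} again, we obtain
\[
\begin{split}
m_0(\phi)^k\,\expE_z\big[V^kF(\mu^h_{Nt_N})\big]&=\expE_z\big[w_{Nt_N}^k\,m_{Nt_N}^{\otimes k}(g)\big]=UT^N_{Nt_N}g(z)+o(1)\\
&=e^{c_kt}\,m_0^{\otimes k}(\phi^{\otimes k}e^{tA}f)+o(1)=m_0(\phi)^k\,e^{c_kt}\,S_tF(\calY^N_0)+o(1).
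\end{split}
\]
Since $m_0(\phi)\geq\min\phi>0$, Theorem \ref{theo:weighted} follows once the lemmas are proved.

\subsubsection{Proof of Lemma \ref{lem:duality}}

The jumps of $Z^N$ have generator $JG:=\frac1{N-1}\sum_{i\neq j}\kappa(x_i)(G\circ\theta_{ij}-G)$. Hence the semigroups $G\mapsto\expE_\cdot[w_t^kG(Z^N_t)]$ and $T^N_t$ are the perturbations of $(P^0_t)^{\otimes N}$ and $(P^0_t)^{\otimes k}$ by, respectively,
\[
H:=J+k\lambda-\frac{k}{N-1}\kappa_N\qquad\text{and}\qquad H':=k\lambda-\kappa_k+\frac{1}{N-1}B.
\]
The indices in $U$ are distinct, so $(P^0_t)^{\otimes N}U=U(P^0_t)^{\otimes k}$. By \eqref{eq:Dyson} it therefore suffices to check that $HU=UH'$, that is,
\begin{equation}\label{eq:intertwining}
(N-1)JUg=UBg+k\kappa_N\,Ug-(N-1)U(\kappa_kg).
\end{equation}
The function $z\mapsto g(z_I)$ is affected only by jumps of the particles $i_1,\ldots,i_k$. Separating targets inside and outside $I$, we see that its image under $(N-1)J$ is
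\[
\sum_{p\neq q}\kappa(x_{i_p})\,g(\theta_{pq}z_I)+\sum_{p=1}^k\sum_{j\notin I}\kappa(x_{i_p})\,g(z_{I^{p,j}})-(N-1)\kappa_k(z_I)\,g(z_I),
\]
where $I^{p,j}$ is $I$ with $i_p$ replaced by $j$. For each $p$, the map $(I,j)\mapsto(I^{p,j},i_p)$ is an involution of the set of pairs with $j\notin I$. Therefore
\[
\sum_I\sum_{j\notin I}\kappa(x_{i_p})\,g(z_{I^{p,j}})=\sum_I\sum_{j\notin I}\kappa(x_j)\,g(z_I)=\sum_I\big(\kappa_N(z)-\kappa_k(z_I)\big)g(z_I).
\]
The middle term above thus averages over $I$ to $k\kappa_NUg-kU(\kappa_kg)$, and \eqref{eq:intertwining} follows.\qed

\subsubsection{Proof of Lemma \ref{lem:averaging}}

By \eqref{eq:QSD}, applied one coordinate at a time, $\|R_s-\Pi\|\leq C_ke^{-\gamma s}$. In particular $\sup_s\|R_s\|<\infty$. Put $\tau:=Nt_N$. Substituting $s=\tau u$ in \eqref{eq:Dyson} gives
\[
T^N_\tau=R_\tau+\sum_{j\geq1}\Big(\frac{\tau}{N-1}\Big)^j\int_{0<u_1<\ldots<u_j<1}R_{\tau u_1}BR_{\tau(u_2-u_1)}B\cdots BR_{\tau(1-u_j)}\,du.
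\]
Here $\tau\ra\infty$ and $\tau/(N-1)\ra t$. The $j^{\text{th}}$ integrand converges in norm to $(\Pi B)^j\Pi$ and is bounded by the $j^{\text{th}}$ power of a constant, while the simplex has volume $1/j!$. By dominated convergence, $T^N_\tau\ra e^{t\Pi B}\Pi$ in norm.

It remains to evaluate the limit. Since $\pi(h)=1$, we have $\Pi(h^{\otimes k}f)=\phi^{\otimes k}f$. The $(p,q)$ term of $B(\phi^{\otimes k}f)$ is $f\circ\theta_{pq}$ multiplied by $\kappa(x_p)\phi(x_q)^2\prod_{r\neq p,q}\phi(x_r)$, and this factor has $\pi^{\otimes k}$-integral $\pi(\kappa)\pi(\phi^2)=\Theta/2$. Likewise $\pi^{\otimes k}(k\kappa_k\phi^{\otimes k})=k^2\pi(\kappa\phi)$. Hence
\[
\Pi B(\phi^{\otimes k}f)=\phi^{\otimes k}\Big(\frac\Theta2\sum_{p\neq q}f\circ\theta_{pq}-k^2\pi(\kappa\phi)f\Big)=\phi^{\otimes k}(A+c_k)f
\]
for every $f\in\calB_b(\K^k)$, so that $e^{t\Pi B}\Pi(h^{\otimes k}f)=\phi^{\otimes k}e^{t(A+c_k)}f$.\qed

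\section{Proof of Theorem \ref{theo:main}}\label{section:proof}

We shall first remove the weight from Theorem \ref{theo:weighted}.

\begin{prop}\label{prop:unweighted}
Let $(t_N)$ be admissible with limit $t$, and let $h\in\{1,\phi\}$. For every polynomial $F$,
\[
\expE_z\big[F(\mu^h_{Nt_N})\big]=S_tF(\calY^N_0)+o(1).
\]
\end{prop}

Our polynomials have merely measurable coefficients, so they can detect atoms. The next proposition makes this precise, and does not involve the particle system.

\begin{prop}\label{prop:algebra}
There is an algebra $\calA$ of $\Wat$-continuous polynomials, containing the constants, such that $S_t\calA\subseteq\calA$ for all $t\geq0$. Moreover there is a map $\iota:\calP_{\Wat}(\K)\ra[0,1]^{\Nm}$, with coordinates in $\calA$, which is a homeomorphism onto its image.
\end{prop}

Given these, it suffices to prove that
\begin{equation}\label{eq:mixed moments}
\expE\Big[\prod_{i=1}^nF_i(\chi^N_{Nt^N_i})\Big]\ra\expE\Big[\prod_{i=1}^nF_i(\nu_{t_i})\Big]\quad\text{for all }F_1,\ldots,F_n\in\calA.
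\end{equation}
Indeed, by the Stone-Weierstrass theorem, $(\iota(\chi^N_{Nt^N_i}))_{i\leq n}$ then converges in distribution to $(\iota(\nu_{t_i}))_{i\leq n}$ in the compact space $([0,1]^\Nm)^n$. Every open subset of $(\calP_{\Wat}(\K))^n$ is the preimage of an open subset of that space, so the portmanteau theorem gives Theorem \ref{theo:main}.

To prove \eqref{eq:mixed moments}, we first replace $\chi^N$ by $\calY^N$ at slightly earlier times. Put
\[
\epsilon_N:=\max_i|t^N_i-t_i|+N^{-1/2},\qquad s^N_i:=(t_i-\epsilon_N)^+.
\]
Then $t^N_i\wedge N^{-1/2}\leq t^N_i-s^N_i\leq2\epsilon_N$, so $(t^N_i-s^N_i)$ is admissible with limit $0$. We use the Markov property at time $Ns^N_i$ and apply Proposition \ref{prop:unweighted}, with $h=1$, to $F_i$ and $F_i^2$. On expanding the square, this gives
\[
\expE\Big[\big(F_i(\chi^N_{Nt^N_i})-F_i(\calY^N_{Ns^N_i})\big)^2\Big]\ra0.
\]
As the $F_i$ are bounded, we may replace $\chi^N_{Nt^N_i}$ by $\calY^N_{Ns^N_i}$ in \eqref{eq:mixed moments}.

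Set $t_0=s^N_0:=0$. The sequence $(s^N_i-s^N_{i-1})$ is identically zero if $t_i=t_{i-1}$, and is otherwise admissible with limit $t_i-t_{i-1}$. So for every polynomial $F$, trivially in the first case and by Proposition \ref{prop:unweighted} with $h=\phi$ in the second,
\[
\expE\big[F(\calY^N_{Ns^N_i})\,\big|\,\calF_{Ns^N_{i-1}}\big]=S_{t_i-t_{i-1}}F(\calY^N_{Ns^N_{i-1}})+o(1).
\]
Define $G_{n+1}:=1$ and $G_i:=S_{t_i-t_{i-1}}(F_iG_{i+1})\in\calA$. Conditioning successively for $i=n,\ldots,1$, we find
\[
\expE\Big[\prod_{i=1}^nF_i(\calY^N_{Ns^N_i})\Big]=\expE[G_1(\calY^N_0)]+o(1)\ra G_1(\nu^0)=\expE\Big[\prod_{i=1}^nF_i(\nu_{t_i})\Big].
\]
The convergence holds because $G_1$ is bounded and $\Wat$-continuous, and the last equality follows from \eqref{eq:WF moments}. This proves \eqref{eq:mixed moments}, leaving only the two propositions.

\subsection{Proof of Proposition \ref{prop:unweighted}}\label{subsection:unweighted}

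Let $F$ have degree $k$. We prove the claim up to an error $O(t^2)$, and then subdivide time.

\subsubsection*{Step 1}

Let $V$ be as in Theorem \ref{theo:weighted}, and put $\Delta:=F(\mu^h_{Nt_N})-S_tF(\calY^N_0)$, so that $|\Delta|\leq2\|F\|$. For $r=1,\ldots,4$, both $1$ and $F$ are polynomials of degree $rk$. Since $\calY^N_0$ is deterministic under $\expE_z$, Theorem \ref{theo:weighted} gives
\[
\expE_z[V^{rk}]=e^{c_{rk}t}+o(1)\qquad\text{and}\qquad\expE_z[V^{rk}\Delta]=o(1).
\]
By the second of these, $\expE_z[\Delta]=\expE_z[(1-V^k)^4\Delta]+o(1)$. By the first, and because $c_0=0$,
\begin{equation}\label{eq:one step}
\begin{gathered}
|\expE_z[\Delta]|\leq2\|F\|\,\expE_z[(1-V^k)^4]+o(1)=2\|F\|\,\rho_k(t)+o(1),\\
\text{where}\quad\rho_k(t):=\sum_{r=0}^4(-1)^r\binom4re^{c_{rk}t}.
\end{gathered}
\end{equation}
Now $\rho_k(0)$ and $\rho_k'(0)$ are the fourth differences of $r\mapsto1$ and $r\mapsto c_{rk}$. These functions are at most quadratic in $r$, so both differences vanish. Hence $\rho_k(t)=O(t^2)$ as $t\ra0$.

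\subsubsection*{Step 2}

Fix an integer $M\geq1$, and define
\[
a_l:=\expE_z\big[(S_{t-lt/M}F)(\calY^N_{lNt_N/M})\big]\quad(0\leq l<M),\qquad a_M:=\expE_z\big[F(\mu^h_{Nt_N})\big].
\]
Each $S_{t-lt/M}F$ is a polynomial of degree $k$ and norm at most $\|F\|$, not depending on $N$. The sequence $(t_N/M)$ is admissible with limit $t/M$. We use the Markov property at time $(l-1)Nt_N/M$ and apply \eqref{eq:one step}, with $\phi$ in place of $h$ when $l<M$, to obtain
\[
|a_l-a_{l-1}|\leq2\|F\|\,\rho_k(t/M)+o(1),\qquad1\leq l\leq M.
\]
Since $a_0=S_tF(\calY^N_0)$, summing over $l$ yields
\[
\limsup_{N\ra\infty}\sup_{z\in E^N}\big|\expE_z[F(\mu^h_{Nt_N})]-S_tF(\calY^N_0)\big|\leq2\|F\|\,M\rho_k(t/M).
\]
The right-hand side is $O(1/M)$, and we let $M\ra\infty$.\qed

\subsection{Proof of Proposition \ref{prop:algebra}}

The \textit{pattern} of $\eta\in\K^k$ is the set of pairs $(p,q)$ with $\eta_p=\eta_q$. Call $f\in\calB_b(\K^k)$ \textit{piecewise continuous} if its restriction to the points of any given pattern is continuous. Let $\calA$ consist of the polynomials $\mu^{\otimes k}(f)$ with $k\geq1$ and $f$ piecewise continuous. Piecewise continuity is preserved by linear combinations, tensor products and uniform limits. It is also preserved by $f\mapsto f\circ\theta_{pq}$, because the pattern of $\eta$ determines that of $\theta_{pq}\eta$. It is therefore preserved by $e^{tA}$, and $\calA$ is an algebra with $S_t\calA\subseteq\calA$.

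Put $I_\mu(0):=\mu^{\otimes2}(\{\eta_1=\eta_2\})$, which makes $I_\mu$ continuous and non-decreasing on $[0,1]$. If $\mu_j\ra\mu$ weakly, then $I_{\mu_j}(\epsilon)\ra I_\mu(\epsilon)$ for each $\epsilon>0$. Monotone functions which converge pointwise on $[0,1]$ to a continuous function converge uniformly. Hence
\begin{equation}\label{eq:criterion}
\Wat(\mu_j,\mu)\ra0\quad\Longleftrightarrow\quad\mu_j\ra\mu\text{ weakly and }I_{\mu_j}(0)\ra I_\mu(0).
\end{equation}
As $\K$ is separable, there are continuous functions $f_1,f_2,\ldots:\K\ra[0,1]$ which determine weak convergence in $\calP(\K)$. By \eqref{eq:criterion}, the map $\iota(\mu):=(I_\mu(0),\mu(f_1),\mu(f_2),\ldots)$ is as required.

Finally, let $\Wat(\mu_j,\mu)\ra0$ and let $f$ be piecewise continuous on $\K^k$. Skorokhod's representation theorem provides $\xi^j\sim\mu_j^{\otimes k}$ and $\xi\sim\mu^{\otimes k}$ with $\xi^j\ra\xi$ almost surely. For $p\neq q$, this convergence and \eqref{eq:criterion} give, respectively,
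\[
\Pm(\xi^j_p=\xi^j_q,\ \xi_p\neq\xi_q)\ra0\qquad\text{and}\qquad\Pm(\xi^j_p=\xi^j_q)\ra\Pm(\xi_p=\xi_q).
\]
So $\xi^j$ and $\xi$ have the same pattern with probability tending to $1$. Thus $f(\xi^j)\ra f(\xi)$ in probability, and $\mu_j^{\otimes k}(f)\ra\mu^{\otimes k}(f)$. Every element of $\calA$ is therefore $\Wat$-continuous.\qed

\medskip
The proof of Theorem \ref{theo:main} is now complete.\qed

\appendix

\section{Reflected diffusions with soft killing}\label{appendix:QSD}

We derive \eqref{eq:QSD} by the usual Doeblin argument, from three classical facts about a single diffusion under our assumptions.
\begin{enumerate}
\item[(a)] The process $X^0$ is Feller on $\bar D$, and from any starting point it almost surely spends zero Lebesgue time on $\partial D$ \cite{SV}.
\item[(b)] The diffusion $X^0$ absorbed at $\partial D$ has a transition density which is continuous and strictly positive on $(0,\infty)\times D\times D$ \cite[Chapters 2 and 3]{Friedman}.
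\item[(c)] There are $\lambda\in\Rm$ and $\phi\in C^2(\bar D;\Rm_{>0})$ with $\frac12\mathrm{tr}(\sigma\sigma^T\nabla^2\phi)+b\cdot\nabla\phi-\kappa\phi=-\lambda\phi$ in $D$ and $\vec n\cdot\nabla\phi=0$ on $\partial D$ (\cite[Theorem 12.1]{Amann} and elliptic regularity). Consequently $P_t\phi=e^{-\lambda t}\phi$.
\end{enumerate}

Take an open ball $O$ with $\bar O\subseteq D$ on which $\kappa>0$. By (a) and (b), $P^0_1(x,O)>0$ for every $x\in\bar D$. This function of $x$ is lower semicontinuous by the Feller property, so it has a positive minimum. At time $1$, the density in (b) is bounded below on $O\times O$. Hence $P^0_2(x,\cdot)\geq c\,\mathrm{Leb}|_O$ for some $c>0$ and all $x$.

By (c), $Q_t(x,dy):=e^{\lambda t}\phi(x)^{-1}P_t(x,dy)\phi(y)$ is a Markov semigroup. Since $\kappa$, $\phi$ and $1/\phi$ are bounded on $\bar D$, we have $Q_2(x,\cdot)\geq c'\,\mathrm{Leb}|_O$ for some $c'>0$. Doeblin's theorem provides an invariant probability measure $\beta$, with $\beta(O)>0$, such that $\sup_x\|Q_t(x,\cdot)-\beta\|_{\TV}$ decays exponentially. Scale $\phi$ so that $\pi(dy):=\beta(dy)/\phi(y)$ is a probability measure. Then $\pi(\phi)=1$, and the estimate in \eqref{eq:QSD} follows from $e^{\lambda t}P_t(x,dy)=\phi(x)Q_t(x,dy)/\phi(y)$.

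The invariance of $\beta$ reads $\pi P_t=e^{-\lambda t}\pi$, so $\pi$ is quasi-stationary. Differentiating $\pi(P_t1)=e^{-\lambda t}$ at $t=0$ gives $\lambda=\pi(\kappa)>0$. Lastly, the estimate in \eqref{eq:QSD} shows that $\pi$ is the only quasi-stationary distribution, and that $\phi$ is the only positive eigenfunction up to scaling. So $(\pi,\lambda,\phi)$ is the triple used in \cite{Tough}.

\begin{thebibliography}{99}

\bibitem{Amann}
H.~Amann.
\newblock Dual semigroups and second order linear elliptic boundary value problems.
\newblock {\em Israel Journal of Mathematics}, 45:225--254, 1983.

\bibitem{AFS}
M.~Andr\'e, F.~Foutel-Rodier and E.~Schertzer.
\newblock Moments of density-dependent branching processes and their genealogy.
\newblock {\em Preprint, arXiv:2509.05231}, 2025.

\bibitem{BDD}
J.~B\'erard, P.~Del~Moral and A.~Doucet.
\newblock A lognormal central limit theorem for particle approximations of normalizing constants.
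\newblock {\em Electronic Journal of Probability}, 19, 2014.

\bibitem{BJJK}
S.~Brown, P.~A. Jenkins, A.~M. Johansen and J.~Koskela.
\newblock Simple conditions for convergence of sequential Monte Carlo genealogies with applications.
\newblock {\em Electronic Journal of Probability}, 26:1--22, 2021.

\bibitem{BD}
\'E.~Brunet and B.~Derrida.
\newblock The flux of particles in a one-dimensional Fleming-Viot process.
\newblock {\em Preprint, arXiv:2601.16029}, 2026.

\bibitem{BHM}
K.~Burdzy, R.~Ho{\l}yst and P.~March.
\newblock A Fleming-Viot particle representation of the Dirichlet Laplacian.
\newblock {\em Communications in Mathematical Physics}, 214(3):679--703, 2000.

\bibitem{CC}
Y.-T. Chen and J.~T. Cox.
\newblock Weak atomic convergence of finite voter models toward Fleming-Viot processes.
\newblock {\em Stochastic Processes and their Applications}, 128, 2018. arXiv:1608.05736.

\bibitem{DM}
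P.~Del~Moral and L.~Miclo.
\newblock A Moran particle system approximation of Feynman-Kac formulae.
\newblock {\em Stochastic Processes and their Applications}, 86:193--216, 2000.

\bibitem{DPR}
P.~Del~Moral, F.~Patras and S.~Rubenthaler.
\newblock Tree based functional expansions for Feynman-Kac particle models.
\newblock {\em Annals of Applied Probability}, 19:778--825, 2009.

\bibitem{EK86}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock Wiley, 1986.

\bibitem{EK93}
S.~N. Ethier and T.~G. Kurtz.
\newblock Fleming-Viot processes in population genetics.
\newblock {\em SIAM Journal on Control and Optimization}, 31(2):345--386, 1993.

\bibitem{EK94}
S.~N. Ethier and T.~G. Kurtz.
\newblock Convergence to Fleming-Viot processes in the weak atomic topology.
\newblock {\em Stochastic Processes and their Applications}, 54(1):1--27, 1994.

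\bibitem{FV}
W.~Fleming and M.~Viot.
\newblock Some measure-valued Markov processes in population genetics theory.
\newblock {\em Indiana University Mathematics Journal}, 28(5):817--843, 1979.

\bibitem{Friedman}
A.~Friedman.
\newblock {\em Partial Differential Equations of Parabolic Type}.
\newblock Prentice-Hall, 1964.

\bibitem{GK}
I.~Grigorescu and M.~Kang.
\newblock Immortal particle for a catalytic branching process.
\newblock {\em Probability Theory and Related Fields}, 153:333--361, 2012.

\bibitem{Katz}
G.~S. Katzenberger.
\newblock Solutions of a stochastic differential equation forced onto a manifold by a large drift.
\newblock {\em Annals of Probability}, 19(4):1587--1628, 1991.

\bibitem{Kurtz}
T.~G. Kurtz.
\newblock A limit theorem for perturbed operator semigroups with applications to random evolutions.
\newblock {\em Journal of Functional Analysis}, 12:55--67, 1973.

\bibitem{Mohle}
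M.~M\"ohle.
\newblock A convergence theorem for Markov chains arising in population genetics and the coalescent with selfing.
\newblock {\em Advances in Applied Probability}, 30:493--512, 1998.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan.
\newblock Diffusion processes with boundary conditions.
\newblock {\em Communications on Pure and Applied Mathematics}, 24(2):147--225, 1971.

\bibitem{Tough}
O.~Tough.
\newblock Scaling limit of the Fleming-Viot multicolor process.
\newblock {\em Annals of Probability}, 51(6):2345--2386, 2023. arXiv:2110.05049.

\bibitem{Vill}
D.~Villemonais.
\newblock General approximation method for the distribution of Markov processes conditioned not to be killed.
\newblock {\em ESAIM: Probability and Statistics}, 18:441--467, 2014.

\end{thebibliography}

\end{document}
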